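\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Find}{\textsc{Find}}
\newcommand{\Peel}{\textsc{Peel}}
\newcommand{\Ahead}{\textsc{Ahead}}
\newcommand{\Head}{\textsc{Head}}
\newcommand{\Win}{\textsc{Win}}
\newcommand{\Compare}{\textsc{Compare}}
\newcommand{\LocalTest}{\textsc{LocalTest}}
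\newcommand{\GlobalTest}{\textsc{GlobalTest}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}

\title{Distribution-Free Testing of Decision Lists\\ with a Nearly Optimal Number of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the query complexity of distribution-free testing of decision lists is
$\tilde{\Theta}(n^{2/3}/\eps^{1/3}+1/\eps)$, for every $\eps$ between $2^{-n}$ and a small constant.
The previous bounds, due to Chen, Fei and Patel, were $\tilde{O}(n^{11/12}/\eps^3)$ and $\tilde{\Omega}(\sqrt{n})$.
Our lower bound holds for adaptive testers with two-sided error, and both bounds also hold for monotone decision lists.
\end{abstract}

\section{Introduction}

A \emph{decision list} \cite{Riv87} computes a function $f:\{0,1\}^n\to\{0,1\}$ by scanning an ordered list of literals, each labeled with a bit. It outputs the label of the first literal that the input satisfies, or a default bit if there is none. The list is \emph{monotone} if all of its literals are positive.

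We study decision lists in the \emph{distribution-free testing} model of Goldreich, Goldwasser and Ron \cite{GGR98}. A tester can query $f$ and draw samples from an unknown distribution $\calD$. It has to tell whether $f$ is a decision list or disagrees with every decision list on a set of $\calD$-mass at least $\eps$. Its query complexity counts both queries and samples. For constant $\eps$, testing by learning costs $O(n)$, and the question is how much of this can be saved.

Glasner and Servedio \cite{GS09} proved the first polynomial lower bound, $\tilde\Omega(n^{1/5})$, for conjunctions, decision lists and halfspaces. The two classes that sandwich decision lists are now understood for constant $\eps$. Conjunctions need $\tilde\Theta(n^{1/3})$ queries, by work of Chen and Xie \cite{CX16} that improved a tester of Dolev and Ron \cite{DR11}. Halfspaces need $\tilde\Theta(n)$ queries, by work of Chen and Patel \cite{CP22}. For decision lists, Chen, Fei and Patel \cite{CFP24} gave a tester with $\tilde O(n^{11/12}/\eps^3)$ queries, a tester for monotone lists with $\tilde O(n^{11/12}/\eps^2)$ queries, and a lower bound of $\tilde\Omega(\sqrt n)$. To our knowledge none of these has been improved since; see the recent discussions in \cite{Fei26,CFHS26}.\medskip

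\noindent\textbf{Our Contribution.}
We close the gap, in both $n$ and $\eps$, up to polylogarithmic factors. Throughout, $\tilde O$ and $\tilde\Theta$ hide factors polynomial in $\log(n/\eps)$.

\begin{theorem}\label{thm:upper}
There is a two-sided, adaptive, distribution-free tester for decision lists that makes
$$\tilde O\left(\frac{n^{2/3}}{\eps^{1/3}}+\frac1\eps\right)$$
queries. The same holds for monotone decision lists.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant $\eps_0>0$ such that, for all sufficiently large $n$ and all $2^{-n}\le\eps\le\eps_0$, any two-sided, adaptive, distribution-free tester for decision lists, or for monotone decision lists, makes
$$\Omega\left(\frac{n^{2/3}}{\eps^{1/3}\log^{4/3}n}+\frac1\eps\right)$$
queries. This holds even if it only has to distinguish monotone decision lists from functions that are $\eps$-far from all halfspaces.
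\end{theorem}

For constant $\eps$, the exponents for conjunctions, decision lists and halfspaces are therefore $1/3$, $2/3$ and $1$. Some lower limit on $\eps$ is needed in Theorem \ref{thm:lower}, since $2^n$ queries always suffice. Our results concern query complexity only; unlike \cite{CFP24}, we do not claim a matching running time. Our hard instances use strings of large weight, so they do not settle the related problem of testing threshold graphs, discussed in \cite{Fei26}.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:mdl} gives the tester for monotone lists, and Section \ref{sec:gdl} reduces the general case to it with only a polylogarithmic loss. Section \ref{sec:lower} proves Theorem \ref{thm:lower}.

\subsection{Technical Overview}

We begin with the lower bound for constant $\eps$. As in \cite{CFP24}, a no-instance contains $\tilde\Omega(n)$ small groups of variables, each with a cycle of priorities. Two samples fall in one group after about $\sqrt n$ draws, but three do so only after about $n^{2/3}$ draws. We must therefore make pairs of samples useless.

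We use cycles of length six, arranged so that any violation inside a pair of samples involves one particular variable $v$ of one of them. We hide $v$ among \emph{decoy} variables. (Hiding a special variable in a large set is an idea from \cite{GS09,CX16}.) The decoys are shared within a \emph{block} of $K\approx n^{1/3}$ groups. When a query contains many decoys that can only have come from the sample in question, $v$ acts like a decoy too. To see the violation, the tester has to nearly isolate $v$. With $n^{2/3}$ samples, a block receives $O(1)$ of them and has a dangerous pair with probability $O(1/K)$. A guess for $v$ is then right with probability $\tilde O(1/K)$ on average.

This average of $\tilde O(1/K^2)$ per query is not enough, because the tester can concentrate on blocks whose samples look promising. Our remedy is to add \emph{filler} blocks. These are true decision lists, built to produce the promising observations, and to produce each one in proportion to how promising it is. They turn the average bound into a bound for every observation.

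The algorithm starts from the \emph{sketch} of \cite{CFP24}, a sorted list of samples that divides the variables into blocks. We add random variables to the sketch. In a decision list, only a few \emph{early} variables and strings of each block can then outrank anything in the previous block. For the analysis, we order each block by counting losses against the next block, in the spirit of ranking by number of wins \cite{CFR06}. If this order misclassifies a sample $y$, then, apart from simpler inconsistencies, there is a $4$-cycle formed by two subsets of $y$ and two other variables. Sampling variables at rate $1/K$ finds those two with probability $1/K^2$.

The subsets of $y$ can be expensive to find. If $y$ begins with $k$ variables of the same value, we need $\tilde O(k)$ queries, using random pools as in group testing with inhibitors \cite{FKKM97}. The key counting step shows that in this case there are $\Omega(k)$ suitable pairs of variables. So it suffices to spend $\tilde O(k)$ queries on a $1/k$ fraction of the samples. The total cost is $\tilde O(n/K+K^2/\eps)$, which we balance by taking $K\approx(\eps n)^{1/3}$.

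\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
We identify a string with its support, and a variable $v$ with $\{v\}$. We write $\oplus$ for symmetric difference, and $\calD\oplus r$ for the distribution of $x\oplus r$ when $x\sim\calD$. The \emph{value} of $x$ is $f(x)$. A \emph{$\theta$-random set} contains each variable independently with probability $\min\{\theta,1\}$. Logarithms are in base $2$.\medskip

\noindent\textbf{Decision Lists.}
We may assume that every variable occurs exactly once in a list. The \emph{rank} $\rho(x)$ is the position of the first literal satisfied by $x$, or $n+1$ if there is none. In a monotone list it is the position of the first variable of $x$. For any function $f$ and strings with $f(x)\ne f(y)$, we say that $x$ \emph{beats} $y$, written $x\succ y$, if $f(x\cup y)=f(x)$. Exactly one of the two strings beats the other. In a monotone list, $x\succ y$ if and only if $\rho(x)<\rho(y)$. Every decision list is a halfspace.\medskip

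\noindent\textbf{Distribution-free Testing.}
The function $f$ is \emph{$\eps$-far} from a class if $\Pr_{x\sim\calD}[f(x)\ne h(x)]\ge\eps$ for every $h$ in the class. A tester must accept members of the class, and reject $\eps$-far functions, each with probability at least $2/3$. We assume $n\ge 2$ and $\eps\le1/2$.

\subsection{Binary Search}

We use two deterministic procedures, variants of the searches in \cite{DR11,CFP24}. Let $w$ be a nonempty string and $\calT$ a family of nonempty strings. A set of variables is treated as a family of singletons.
\begin{itemize}
\item $\Find(\calT,w)$ splits $\calT$ into halves $\calT',\calT''$. It keeps $\calT'$ if $f(w\cup\bigcup\calT')\ne f(w)$, and $\calT''$ otherwise. It repeats until one member is left, and returns that member.
\item $\Peel(\calT,w)$ moves $\Find(\calT,w)$ from $\calT$ to its output, for as long as $f(w\cup\bigcup\calT)\ne f(w)$.
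\end{itemize}
$\Find$ makes $O(1+\log|\calT|)$ queries. $\Peel$ makes that many per output, plus $O(1)$.

\begin{lemma}\label{lem:peel}
Let $f$ be a monotone decision list. If $f(w\cup\bigcup\calT)\ne f(w)$, then $\Find$ returns a member $z$ with $f(z)\ne f(w)$ and $z\succ w$. Every output of $\Peel$ is such a member. Conversely, such a member is output by $\Peel$ if it beats all members of $\calT$ of value $f(w)$.
\end{lemma}
\begin{proof}
If $f(w\cup\bigcup\calT)\ne f(w)=f(w\cup\bigcup\calT')$, the first variable of $w\cup\bigcup\calT$ lies in $\bigcup\calT''$. So the condition $f(w\cup\bigcup\calT)\ne f(w)$ is invariant in $\Find$, which gives the first two claims. For the last one, while $z$ remains in $\calT$ the first variable of $w\cup\bigcup\calT$ lies neither in $w$ nor in a member of value $f(w)$. Hence $\Peel$ does not stop.
\end{proof}

\section{Testing Algorithm for Monotone Decision Lists}\label{sec:mdl}

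\begin{theorem}\label{thm:mono}
Monotone decision lists have a distribution-free tester with $\tilde O(n^{2/3}/\eps^{1/3}+1/\eps)$ queries.
\end{theorem}

We assume that all samples are nonempty. To arrange this, add to every sample a new variable that $f$ ignores. A monotone list stays one, with the new variable last and labeled by the default bit. Conversely, a monotone list on the larger domain gives one on the original domain, with the same error, when the new variable is fixed to $1$.

Let $C$ be a large constant, let $K\ge1$ be the least power of two with $K^3\ge\eps n$, and put
$$m=\lceil CK^2/\eps\rceil,\qquad \Lambda=\lceil C\log(n/\eps)\rceil.$$
Then $n/K\le m=O(n^{2/3}/\eps^{1/3}+1/\eps)$. A \emph{scale} is a power of two $k\in\{1,2,4,\dots,K\}$. In this section, ``with high probability'' (w.h.p.) means with failure probability $e^{-\Omega(\Lambda)}\,\mathrm{poly}(Cn/\eps)$. For large $C$, all our union bounds over such events total less than $0.01$.

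\subsection{Preprocessing}

We first build a sketch, following \cite{CFP24}. Let $\calT$ consist of $\Lambda m$ samples and the singletons of a $(\Lambda/K)$-random set. Split it by value into $\calT_0$ and $\calT_1$. Until both are empty, compute the value $c$ of the union of all remaining members, and remove from $\calT_c$ the \emph{run} $\Peel(\calT_c,\bigcup\calT_{1-c})$. If $\calT_{1-c}$ is empty, the run is all of $\calT_c$. Reject if a run is empty, or if the values of the unions of successive runs do not alternate. Otherwise call these unions $s_j$, numbered consecutively so that $f(s_j)\equiv j\pmod 2$. This takes $O(|\calT|\log|\calT|)$ queries.

We extend the sequence in both directions by formal strings $s_j$ of value $j\bmod 2$. They act as new variables placed before, respectively after, all real ones. Queries involving them reduce to queries to $f$.

For a nonempty string $x$, a deterministic binary search over the indices $j\not\equiv f(x)$ finds a \emph{location} $\ell=\ell(x)$ with
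$$\ell\equiv f(x)\pmod 2\qquad\text{and}\qquad s_{\ell-1}\succ x\succ s_{\ell+1}.$$
This costs $\tilde O(1)$ queries, for any $f$. The \emph{block} $B_\ell$ is the set of variables with location $\ell$.

Suppose that $f$ is a monotone list. By Lemma \ref{lem:peel}, each run consists of the remaining members of $\calT_c$ that beat all remaining members of $\calT_{1-c}$. So we do not reject, the ranks $\rho(s_j)$ increase, and a member $z$ of run $j$ has $\rho(s_j)\le\rho(z)<\rho(s_{j+1})$. The location of $x$ is the unique $\ell\equiv f(x)$ with $\rho(s_{\ell-1})<\rho(x)<\rho(s_{\ell+1})$. Call $x$ \emph{early} if $\rho(x)<\rho(s_{\ell(x)})$. Comparing ranks gives two facts.
\begin{enumerate}
\item[(E1)] If $\ell(z)=\ell(x)-1$ and $x\succ z$, then $x$ is early.
\item[(E2)] If $v\in y$ and $\ell(v)<\ell(y)$, then $\ell(v)=\ell(y)-1$ and $y$ is early.
\end{enumerate}

Preprocessing ends by drawing, for each scale $k$, a family $\calR_k$ of $k\Lambda$ independent $(1/2k)$-random sets. These stay fixed from now on.

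\begin{lemma}\label{lem:good}
If $f$ is a monotone decision list, then w.h.p.\ the preprocessing is \emph{good}: for every $\ell$, the early strings with location $\ell$ have mass at most $1/m$ and $B_\ell$ has at most $K$ early variables; and every variable lies in at most $2\Lambda$ sets of $\calR_K$.
\end{lemma}
\begin{proof}
No member of $\calT$ is early. The early strings with a given location are all the strings with a certain value and with rank in a certain interval. There are $O(n^2)$ such sets. If one has mass above $1/m$, or contains more than $K$ singletons, then $\calT$ misses it with probability at most $e^{-\Lambda}$. The last property is a Chernoff bound.
\end{proof}

\subsection{\texorpdfstring{$\Ahead$ and $\Head$}{Ahead and Head}}

Let $y$ be a nonempty string and $\ell=\ell(y)$. The first procedure looks for the variables of $y$ in the previous block:
$$\Ahead(y)=B_{\ell-1}\cap\bigcup_{R\in\calR_K}\Peel(y\cap R,\,s_\ell).$$
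We say that $y$ is \emph{flagged} if $\Ahead(y)\ne\emptyset$. The second procedure, Algorithm \ref{alg:head}, tries to split off the variables of $y$ that precede its first variable of the opposite value. It makes $\tilde O(k)$ queries. Both procedures are deterministic once preprocessing is done.

\begin{algorithm}[ht]
\caption{$\Head(y,k)$, where $\ell=\ell(y)$}\label{alg:head}
\begin{algorithmic}[1]
\State Let $w$ be the union of the sets $y\cap R$ with $R\in\calR_k$ and $f((y\cap R)\cup s_\ell)\ne f(s_\ell)$; \textbf{fail} if $w=\emptyset$
\State Compute $U=\Peel(y,w)$, but \textbf{fail} as soon as it has more than $k$ outputs; let $W=y\setminus U$
\State \textbf{fail} if $|U|\le k/2$, or $W=\emptyset$, or $f(W)=f(y)$
\State \textbf{return} $(U,W)$ if every $u\in U$ has $f(u)=f(y)$ and $u\succ W$; \textbf{fail} otherwise
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:head}
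Let $f$ be a monotone decision list, and let $\ell=\ell(y)$.
\begin{enumerate}
\item If $y$ is flagged, then $y$ is early. If $\Head(y,k)$ returns $(U,W)$, then $y$ is early, $U$ consists of early variables of $B_\ell$, $\ell(W)=\ell-1$, and $W\supseteq y\cap B_{\ell-1}$.
\item If the preprocessing is good, $\Ahead(y)$ makes $\tilde O(K+|y\cap B_{\ell-1}|)$ queries. Its average cost over $y\sim\calD$ is $\tilde O(K)$.
\item Fix $y$ and a sketch for which $B_\ell$ has at most $K$ early variables. W.h.p.\ over the families $\calR_k$, we have $\Ahead(y)=y\cap B_{\ell-1}$, and if this set is nonempty then $\Head(y,k)$ succeeds for some $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first claim is (E2). If $\Head$ succeeds, then $\rho(w)<\rho(s_\ell)$. The variables of $U$ beat $w$, so $w\subseteq W$. Thus every $u\in U$ satisfies
$$\rho(s_{\ell-1})<\rho(y)\le\rho(u)<\rho(W)<\rho(s_\ell).$$
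The claims follow from this and from $f(u)=f(y)\ne f(W)$.

(2) Every output of $\Peel(y\cap R,s_\ell)$ lies in $y\cap B_{\ell-1}$, and each variable is output at most $2\Lambda$ times. By (E2), the average of $|y\cap B_{\ell(y)-1}|$ is at most $\sum_\ell|B_{\ell-1}|/m=n/m\le K$.

(3) Let $v\in y\cap B_{\ell-1}$. The variables of $y$ that have value $f(y)$ and beat $v$ are early variables of $B_\ell$, so there are at most $K$ of them. A set $R\in\calR_K$ contains $v$ and avoids them with probability at least $1/4K$. In that case $\Peel(y\cap R,s_\ell)$ outputs $v$, by Lemma \ref{lem:peel}. So w.h.p.\ every such $v$ is found.

Now suppose $y\cap B_{\ell-1}\ne\emptyset$. Let $v$ be the first variable of $y$ with $f(v)\ne f(y)$; it lies in $B_{\ell-1}$. Let $U^*$ be the set of variables of $y$ before $v$, so $1\le|U^*|\le K$. Choose the scale $k$ with $k/2<|U^*|\le k$. Sets $R$ that meet $U^*$ contribute nothing to $w$, and w.h.p.\ some $R\in\calR_k$ contains $v$ and avoids $U^*$. Then $v$ is the first variable of $w$, so $\Peel(y,w)=U^*$ and $\Head(y,k)$ succeeds.
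\end{proof}

\subsection{The global test}

Algorithm \ref{alg:global} checks that $\Ahead$ is essentially complete, and that flagged strings are spread over many locations. It also defines a set $E$ of \emph{erratic} variables. We never list $E$, but we can decide whether $v\in E$ by computing $\ell(v)$.

\begin{algorithm}[ht]
\caption{$\GlobalTest$}\label{alg:global}
\begin{algorithmic}[1]
\State Draw a set $X$ of $\lceil\Lambda K/\eps\rceil$ samples, and compute $\ell(y)$ and $\Ahead(y)$ for each $y\in X$. Define
$$E=\{v:\ \text{some $y\in X$ has $v\in y\setminus\Ahead(y)$ and $\ell(v)<\ell(y)$}\}$$
\State Draw a $(\Lambda/K)$-random set, and \textbf{reject} if it meets $E$
\State Draw a list $Z$ of $\Lambda m$ samples and compute their locations
\For{$\lceil\Lambda/\eps\rceil$ fresh samples $y$}
\State If $y$ is flagged, \textbf{reject} if more than $2\Lambda$ entries of $Z$ with location $\ell(y)$ are flagged
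\EndFor
\end{algorithmic}
\end{algorithm}

Let $\mu_\ell$ be the mass of the flagged strings with location $\ell$, and define
\begin{align*}
\calY_1&=\{y:\ \text{some $v\in y\setminus(E\cup\Ahead(y))$ has $\ell(v)<\ell(y)$}\},\\
\calY_2&=\{y:\ \text{$y$ is flagged and $\mu_{\ell(y)}>4/m$}\}.
\end{align*}

\begin{lemma}\label{lem:global}
If $f$ is a monotone decision list, then w.h.p.\ $E=\emptyset$ and $\GlobalTest$ does not reject; given good preprocessing, it makes $\tilde O(m)$ queries in expectation. For any $f$, w.h.p.\ either $\GlobalTest$ rejects or both $\calY_1$ and $\calY_2$ have mass at most $\eps/10$.
\end{lemma}
\begin{proof}
For a monotone list, $E=\emptyset$ w.h.p.\ by (E2) and Lemma \ref{lem:head}(3). Given good preprocessing we have $\mu_\ell\le1/m$ for all $\ell$, so w.h.p.\ line 5 does not reject. Lines 1--3 cost $\tilde O(K^2/\eps+n/K+m)$ in expectation. One iteration of line 5 runs $\Ahead$ on $y$, and on any given entry of $Z$ with probability at most $1/m$. Its expected cost is therefore $\tilde O(K)$.

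Now let $f$ be arbitrary, and reveal $X$ one sample at a time. The set $E$ grows and $\calY_1$ shrinks. While $\calD(\calY_1)>\eps/10$, each sample adds a new variable to $E$ with probability at least $\eps/10$. So w.h.p.\ we end with $\calD(\calY_1)\le\eps/10$ or with $|E|\ge K$. In the second case line 2 rejects w.h.p. If $\calD(\calY_2)>\eps/10$, then w.h.p.\ line 4 draws a member of $\calY_2$. Its location has more than $4\Lambda$ flagged entries of $Z$ in expectation, so line 5 rejects w.h.p.
\end{proof}

\subsection{The local test}

Draw two independent $(1/K)$-random sets $G,G'$ and locate all of their variables. Write $G_\ell=G\cap B_\ell$ and $G'_\ell=G'\cap B_\ell$. For $b\in B_{\ell-1}$ and $a\in B_\ell$, define
$$\Win(b)=\Peel(G_\ell,b),\qquad
\Compare(b,a)=\begin{cases}a&\text{if }a\in\Peel(G'_\ell\cup\{a\},b),\\ b&\text{otherwise.}\end{cases}$$
In a monotone list, $\Win(b)$ is the set of variables of $G_\ell$ that beat $b$, and $\Compare$ returns whichever argument beats the other. For an arbitrary $f$, the outcome of a single comparison may differ from its outcome inside a batch. We therefore define the outcome through a random batch, a device related to the two-stage test of \cite{CX16}.

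\begin{definition}
For $b\in B_{\ell-1}$ and $a\in B_\ell$, write $a\to b$ if $\Compare(b,a)=a$ with probability at least $1/2$ over $G'$. Otherwise write $b\to a$.
\end{definition}

Thus $\Compare$ agrees with the arrow with probability at least $1/2$. Conditioned on $a\in G$, the set $G_\ell$ is distributed as $G'_\ell\cup\{a\}$. Hence, for $b\in B_{\ell-1}$ and $a\in B_\ell$,
\begin{equation}\label{eq:win}
a\to b\quad\Longrightarrow\quad\Pr_G[a\in\Win(b)]\ge\frac1{2K}.
\end{equation}
Algorithm \ref{alg:local} tests one sample $y$. It uses the \emph{pivot} $u(y)=\Find(y,s_{\ell(y)+1})$.

\begin{algorithm}[ht]
\caption{$\LocalTest(y)$, where $\ell=\ell(y)$}\label{alg:local}
\begin{algorithmic}[1]
\State \textbf{reject} if $u(y)\notin B_\ell\setminus E$
\For{each $v\in\Win(u(y))\cap y$}
\State Let $u=\Find(y,v)$; \textbf{reject} if $u\notin B_\ell\setminus E$ or $\Compare(u,v)=v$
\EndFor
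\State With probability $1/K$, compute $\Ahead(y)$
\If{it was computed and is nonempty}
\State Let $(U,W)=\Head(y,k)$ for the least scale $k$ that succeeds; \textbf{reject} if there is none
\State \textbf{reject} if $U\not\subseteq B_\ell\setminus E$, or if $\Win(u)\ne\emptyset$ for some $u\in U$
\State List the $a\in G_\ell$ with $a\succ W$; \textbf{reject} if $\Compare(v,a)=v$ for such an $a$ and a $v\in\Ahead(y)$
\EndIf
\For{each scale $k$, independently with probability $1/k$,}
\If{$\Head(y,k)$ returns $(U,W)$ with $U\subseteq B_\ell$}
\State \textbf{reject} if some $b\in G_{\ell-1}$, $a\in\Win(b)$, $u\in U$ have $W\succ a$ and $\Compare(b,u)=b$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The tester \textsc{MonotoneDL} runs the preprocessing and $\GlobalTest$, draws $G$ and $G'$, and runs $\LocalTest$ on each of $\mathrm{Poisson}(m)$ fresh samples. It rejects if any step rejects, or as soon as it exceeds a query budget of $\tilde O(m)$. Otherwise it accepts.

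\begin{lemma}\label{lem:complete}
For a suitable budget, \textsc{MonotoneDL} accepts every monotone decision list with probability at least $0.9$.
\end{lemma}
\begin{proof}
W.h.p.\ the preprocessing is good, $E=\emptyset$, $\GlobalTest$ passes, and Lemma \ref{lem:head}(3) holds for every sample used. We check that $\LocalTest$ then never rejects.

By Lemma \ref{lem:peel}, $u(y)$ has value $f(y)$ and $\rho(y)\le\rho(u(y))<\rho(s_{\ell+1})$, so $u(y)\in B_\ell$. On line 3 we have $f(u)=f(y)$ and $\rho(y)\le\rho(u)<\rho(v)<\rho(u(y))$, so $u\in B_\ell$ and $u\succ v$. Line 7 passes by Lemma \ref{lem:head}(3). Line 8 passes because $U$ consists of early variables of $B_\ell$, and these beat all of $B_{\ell+1}$. On line 9 we have $v\in W$, so $a\succ W$ implies $a\succ v$. A rejection on line 13 would give the impossible cycle $u\succ W\succ a\succ b\succ u$.

It remains to bound the cost. W.h.p.\ the random sets we locate have size $\tilde O(m)$, and each $G_\ell$ and $G'_\ell$ has at most $\Lambda$ early variables. By (E1), each call to $\Win$ or $\Compare$ then has $O(\Lambda)$ outputs and costs $\tilde O(1)$. For the same reason, line 9 lists at most $\Lambda$ variables. If $y$ is not early, lines 7--9 and 13 are never reached, and the expected cost of $\LocalTest(y)$ is $\tilde O(1)$. If $y$ is early, lines 5--9 cost $\tilde O(K+|B_{\ell-1}|+|G_\ell|)$ with probability $1/K$, and scale $k$ costs $\tilde O(k+k|G_{\ell-1}|)$ with probability $1/k$. The early strings have mass at most $1/m$ at each location. So all local tests together have expected cost
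$$\tilde O\Big(m+\sum_\ell\big(|B_\ell|/K+|G_\ell|\big)\Big)=\tilde O(m).$$
With Lemma \ref{lem:global} and Markov's inequality, this proves the lemma.
\end{proof}

\subsection{Soundness and proof of Theorem \ref{thm:mono}}

Let $f$ be $\eps$-far from monotone decision lists. The budget can only cause more rejections, so we ignore it. By Lemma \ref{lem:global}, we may fix an outcome of the preprocessing and of $\GlobalTest$ in which $\calY_1$ and $\calY_2$ have mass at most $\eps/10$. We may also assume that
$$\calY_3=\{y:u(y)\notin B_{\ell(y)}\setminus E\}$$
has mass at most $\eps/10$. Otherwise line 1 of $\LocalTest$ rejects some sample with probability at least $1-e^{-\eps m/10}\ge0.99$.

Call $y$ \emph{suspicious} if $\LocalTest(y)$ rejects with probability at least $1/(32K^2)$, over $G$, $G'$ and its own coins. Let $\beta_\ell$ be the mass of the suspicious strings with location $\ell$, and put
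$$\sigma=\sum_\ell\min\{\beta_\ell,1/m\}.$$

\begin{lemma}\label{lem:sigma}
We have $\sigma\ge\eps/20$.
\end{lemma}
\begin{proof}
Suppose not. We construct a monotone list $h$ that is too close to $f$.

Call $\ell$ \emph{dirty} if $\beta_\ell\ge1/m$. Fewer than $\eps m/20$ locations are dirty. Let $\calY_4$ be the set of suspicious strings at locations that are not dirty; its mass is less than $\eps/20$. Let $\calY_5$ be the set of flagged strings $y\notin\calY_2$ for which $\ell(y)$ or $\ell(y)-1$ is dirty; its mass is at most $2(\eps m/20)(4/m)=0.4\eps$. Together $\calY_1,\dots,\calY_5$ have mass less than $\eps$. It suffices to make $h$ agree with $f$ on all other samples.

For $v\in B_\ell$, let $N(v)=\{a\in B_{\ell+1}:a\to v\}$ and $d(v)=|N(v)|$. Say that $v$ is \emph{raised} if $d(v)=0$ and $\ell-1$ is not dirty. With $\max\emptyset=0$, define
$$\key(v)=\begin{cases}
\big(\ell-1,\ \tfrac12+\max\{d(b):b\in B_{\ell-1},\ b\to v\}\big)&\text{if $v$ is raised},\\
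(\ell,\,d(v))&\text{otherwise.}\end{cases}$$
The list $h$ has the variables outside $E$ in increasing lexicographic order of keys, followed by $E$. Each variable $v$ is labeled $f(v)$. Since $\key(v)\le(\ell,d(v))$ for all $v\in B_\ell$, we have
\begin{equation}\label{eq:respect}
b\in B_{\ell-1},\quad u\in B_\ell,\quad b\to u\quad\Longrightarrow\quad\key(b)<\key(u).
\end{equation}

Suppose that $y\notin\calY_1\cup\dots\cup\calY_5$ and $h(y)\ne f(y)$. Let $\ell=\ell(y)$, and let $v$ be the first variable of $y$ in $h$. Then $\ell(v)\not\equiv\ell\pmod2$. Since $u(y)\in B_\ell\setminus E$, we have $v\notin E$ and $\key(v)\le\key(u(y))$, so $\ell(v)\le\ell+1$. As $y\notin\calY_1$, either $v\in B_{\ell+1}$ or $v\in\Ahead(y)$.

\medskip\noindent\emph{Case 1: $v\in B_{\ell+1}$.}
Then $v$ is raised, so $\ell$ is not dirty and $y$ is not suspicious. By \eqref{eq:respect}, $v\to u$ for every $u\in(y\cap B_\ell)\setminus E$, including $u(y)$. By \eqref{eq:win}, $v\in\Win(u(y))$ with probability at least $1/2K$. Line 3 then rejects with probability at least $1/2$ over $G'$. So $y$ is suspicious, a contradiction.

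\medskip\noindent\emph{Case 2: $v\in\Ahead(y)$.}
Now $y$ is flagged, so neither $\ell$ nor $\ell-1$ is dirty, and $y$ is not suspicious. This has three consequences.
\begin{enumerate}
\item[(i)] Line 7 finds a scale $k$ and a pair $(U,W)$, and $U\subseteq B_\ell\setminus E$. Otherwise the test rejects with probability at least $1/K$.
\item[(ii)] Every $u\in U$ has $d(u)=0$, and hence is raised. Otherwise, by \eqref{eq:win}, the test rejects with probability at least $1/2K^2$ because of line 8.
\item[(iii)] Every $a\in B_\ell$ with $a\succ W$ has $a\to v$. Otherwise the test rejects with probability at least $1/2K^2$ because of line 9.
\end{enumerate}
Each $u\in U$ beats $W$, so $U\subseteq N(v)$ by (iii). In particular $d(v)\ge1$ and $\key(v)=(\ell-1,d(v))$. Since $u$ is raised and $\key(v)\le\key(u)$, there is a $b_u\in B_{\ell-1}$ with $b_u\to u$ and $d(b_u)\ge d(v)$.

For each $b$ that occurs as some $b_u$, let $U_b=\{u\in U:b_u=b\}$. Then $U_b\subseteq N(v)\setminus N(b)$. Since $|N(b)|\ge|N(v)|$, we get
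$$|N(b)\setminus N(v)|\ge|N(v)\setminus N(b)|\ge|U_b|.$$
Summing over $b$, we can choose $|U|$ distinct pairs $(a,b)$ with $a\in N(b)\setminus N(v)$ and $U_b\ne\emptyset$. By (iii), each has $W\succ a$.

Let $\xi$ count the chosen pairs with $b\in G$ and $a\in\Win(b)$. The sets $G_{\ell-1}$ and $G_\ell$ are independent, so \eqref{eq:win} gives $\E\xi\ge|U|/2K^2$. Two distinct pairs involve at least three variables, and $|U|\le K$. Therefore
$$\E\xi^2\le\frac{|U|}{K^2}+\frac{|U|^2}{K^3}\le\frac{2|U|}{K^2},
\qquad\text{and so}\qquad
\Pr[\xi>0]\ge\frac{(\E\xi)^2}{\E\xi^2}\ge\frac{|U|}{8K^2}\ge\frac{k}{16K^2}.$$
If $\xi>0$, fix a counted pair $(a,b)$ and a variable $u\in U_b$. Then $\Compare(b,u)=b$ with probability at least $1/2$ over $G'$. Line 11 selects scale $k$ with probability $1/k$. Thus the test rejects with probability at least $1/(32K^2)$, and $y$ is suspicious, a contradiction.
\end{proof}

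\begin{proof}[Proof of Theorem \ref{thm:mono}]
By Lemma \ref{lem:complete}, only soundness remains. The local tests at location $\ell$ depend on their own coins, on the samples with that location, and on the parts of $G,G'$ in $B_{\ell-1}\cup B_\ell\cup B_{\ell+1}$. Because the number of samples is Poisson, these tests are independent as $\ell$ ranges over a residue class modulo $3$. Some test at location $\ell$ rejects with probability at least
$$\frac{1-e^{-m\beta_\ell}}{32K^2}\ge\frac{m\min\{\beta_\ell,1/m\}}{64K^2}.$$
By Lemma \ref{lem:sigma}, for one of the three classes these probabilities sum to at least $m\sigma/(192K^2)\ge C/3840$. For large $C$, some test rejects with probability at least $0.99$.
\end{proof}

\section{Testing Algorithm for Decision Lists}\label{sec:gdl}

As in \cite{CFP24}, we shift $f$ by a \emph{base} string $r$ of large rank and test the shifted function for being a monotone list. The reduction there tries $O(1/\eps)$ bases. We need only $O(\Lambda)$, because each failed base leads to a better one.

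Let $\calM$ be the tester of Theorem \ref{thm:mono} with parameter $\eps/2$, amplified to error probability $e^{-\Lambda}$. For a base $r$ and a set $F$ of variables, write
$$b=f(r),\qquad g(S)=f(r\oplus S),\qquad g_F(S)=g(S\setminus F).$$
If $\calM$ rejects $g$, the following procedure computes a \emph{mask} $F$ from the family $Q$ of sets that $\calM$ queried. It makes $O(|Q|\log n)$ queries.
\begin{enumerate}
\item For each $A\in Q$ with $g(A)\ne b$, repeatedly split $A$ in two and replace it by a half of value $1-b$. If at some point both halves have value $b$, stop and return the current set $A$. If this never happens, let $I$ be the set of singletons reached.
\item List the elements of $I$, and list the sets $B\in Q$ that meet $I$ and have $g(B)=b$. While both lists are nonempty, take their first entries $i$ and $B$. Discard $i$ if $g(B\cup i)\ne b$, and discard $B$ otherwise. Return the first remaining element of $I$, or $\emptyset$ if there is none.
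\end{enumerate}

For a decision list $f$, put $\Low(r)=\{x:\rho(x)>\rho(r)\text{ and }f(x)\ne f(r)\}$.

\begin{lemma}\label{lem:mask}
Let $f$ be a decision list, and run $\calM$ on $(g,\calD\oplus r)$. With probability at least $1-2e^{-\Lambda}$, either $\calM$ accepts, or the mask $F$ has the following properties: $g_F$ is a monotone decision list, and $g_F(x\oplus r)\ne f(x)$ exactly when $x\in\Low(r)$.
\end{lemma}
\begin{proof}
If $r$ satisfies no literal, then $g$ is a monotone list and we are done. Otherwise let $i^*$ be the variable at position $\rho(r)$, and let $P$ be the set of variables before it. Call a set \emph{late} if it misses $P$. If $S$ is not late, $g(S)$ is the label of the first variable of $S\cap P$. If $S$ is late and $i^*\notin S$, then $g(S)=b$.

For $c\in\{0,1\}$, let $g_c$ be the monotone list consisting of $P$, then $i^*$ with label $c$, then the default $b$. It differs from $g$ only on late sets that contain $i^*$ and have value $1-c$ under $g$. A run of $\calM$ on $g$ that queries no such set is also a run on $g_c$. Hence, except with probability $2e^{-\Lambda}$, either $\calM$ accepts or $Q$ contains late sets $A^*,B^*$, both containing $i^*$, with $g(A^*)=1-b$ and $g(B^*)=b$. Assume the latter. We claim that $F$ is late and contains $i^*$.

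Suppose that step 1 returns a set. This set is late, since otherwise the half containing its first variable of $P$ would have value $1-b$. Being late and of value $1-b$, it contains $i^*$.

Otherwise the search from $A^*$ ends at $i^*$, and $I\setminus\{i^*\}$ consists of variables of $P$ with label $1-b$. Every listed set $B$ contains $i^*$ or meets $P$. So $g(B\cup i^*)=b$, and $i^*$ is never discarded. Also $g(B^*\cup i)=1-b$ for all $i\in I\setminus\{i^*\}$, so $B^*$ is discarded only when $i^*$ is the first entry. Thus step 2 returns $i^*$, proving the claim.

It follows that $g_F=g_b$. This monotone list differs from $g$ exactly on the late sets of value $1-b$, which are the sets $x\oplus r$ with $x\in\Low(r)$.
\end{proof}

\begin{algorithm}[ht]
\caption{\textsc{DecisionList}}\label{alg:dl}
\begin{algorithmic}[1]
\State Let $r=\emptyset$
\For{$2\Lambda+1$ rounds}
\State Run $\calM$ on $(g,\calD\oplus r)$; \textbf{accept} if it accepts, and otherwise compute the mask $F$
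\State Draw $\lceil\Lambda/\eps\rceil$ samples $x\sim\calD$
\State If one has $g_F(x\oplus r)\ne f(x)$, replace $r$ by the first such $x$ and start the next round
\State Otherwise \textbf{return} the answer of $\calM$ on $(g_F,\calD\oplus r)$
\EndFor
\State \textbf{reject}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The monotone case is Theorem \ref{thm:mono}. For the general case we use Algorithm \ref{alg:dl}, which makes $\tilde O(m)$ queries.

Suppose that $f$ is $\eps$-far from decision lists. In every round, $g$ is $\eps$-far from monotone lists under $\calD\oplus r$, so line 3 accepts with probability at most $e^{-\Lambda}$. If $g$ and $g_F$ differ on mass at least $\eps/2$, line 6 is reached with probability at most $e^{-\Lambda/2}$. If not, $g_F$ is $(\eps/2)$-far from monotone lists, and line 6 accepts with probability at most $e^{-\Lambda}$. A union bound over the rounds gives soundness.

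Now suppose that $f$ is a decision list. By Lemma \ref{lem:mask}, except with probability $O(\Lambda e^{-\Lambda})$, the algorithm can reject only by running out of rounds, and its bases are an initial segment of the following Markov chain. The state $r_{t+1}$ is drawn from $\calD$ conditioned on $\Low(r_t)$, and the chain stops if that set has mass zero. Let $\phi_t=\calD(\Low(r_t))$, with $\phi_t=0$ after the chain stops. Values alternate and ranks increase along the chain, so
$$\Low(r_{t+2})\subseteq\{x\in\Low(r_t):\rho(x)>\rho(r_{t+1})\}.$$
Of two independent draws from $\Low(r_t)$, the first has strictly larger rank with probability at most $1/2$. Hence $\E\phi_{t+2}\le\E\phi_t/2$, and $\E\phi_{2\Lambda+1}\le2^{-\Lambda}$. The last round therefore changes the base with probability at most $2^{-\Lambda}\lceil\Lambda/\eps\rceil<0.01$.
\end{proof}

\section{\texorpdfstring{An $\tilde\Omega(n^{2/3}/\eps^{1/3}+1/\eps)$ Lower Bound}{The Lower Bound}}\label{sec:lower}

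The term $1/\eps$ is easy. Choose $z\notin\{0^n,1^n\}$ uniformly, and let $f$ be $1$ exactly on $z$ and its complement $\bar z$. Let $\calD$ give mass $\eps$ to each of $z,\bar z,1^n$, and the rest to $0^n$. Since $z+\bar z=0^n+1^n$ as vectors, $f$ is $\eps$-far from halfspaces. A $q$-query tester distinguishes this from $f\equiv0$ with the point mass on $0^n$ with advantage at most $3\eps q+2q/(2^n-2)$. So $q=\Omega(1/\eps)$ when $\eps\ge2^{-n}$.

If $\eps n=O(1)$ this proves Theorem \ref{thm:lower}, so we assume that $\eps n$ exceeds a large constant. We build two random instances, $\yes$ and $\no$, out of independent blocks. Let $K$ be a large integer, chosen in Section \ref{sec:finish}, and put
$$\eta=\frac1{100K},\qquad\theta=1-e^{-\eta},\qquad L=\lceil\log K\rceil.$$
A \emph{block} has its own variables, a function on their nonempty subsets, and some strings with positive \emph{weights}. To \emph{observe} a block, we sample each string a Poisson number of times, with mean equal to its weight, and we \emph{reveal} each variable $\mathrm{Poisson}(\eta)$ times, all independently. Each sampling or revealing counts as a \emph{hit}. A variable is \emph{seen} if it is revealed or lies in a sampled string.

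\subsection{Gadgets}

Take variables $u_i$ of value $1$ and $v_i$ of value $0$, for $i\in\mathbb{Z}_3$, and the strings
$$x_i=\{u_i,v_i\},\qquad y_i=\{v_i,u_{i+1}\}.$$
These six variables and six strings are the \emph{items}. We always orient $u_i\to v_i\to u_{i+1}$, where the tail of an arc is the winner. The three remaining pairs of opposite values are the \emph{chords} $\{v_i,u_{i-1}\}$.

An \emph{honest gadget} is a set of items that includes both variables of each of its strings, together with an orientation of the chords among its variables that creates no directed cycle. The \emph{cyclic gadget} has all twelve items.

A \emph{pattern} is a set $A$ of at most two items, together with an orientation of the chords among the variables that $A$ covers. Every set $A$ of at most two items of a gadget gives a pattern that \emph{occurs} in the gadget. In an honest gadget the orientation is inherited. In the cyclic gadget it is
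\begin{equation}\label{eq:pattern}
u_{i-1}\to v_i\ \text{ if $x_i\in A$},\qquad\quad v_i\to u_{i-1}\ \text{ if $x_i\notin A$}.
\end{equation}
We say that $A$ \emph{exposes} $v_i$ if $x_i\in A$ and $A$ covers $u_{i-1}$. The other item is then $u_{i-1}$, $x_{i-1}$ or $y_{i+1}$. None of these contains $v_i$ or $u_{i+1}$, so an exposed $v_i$ loses to every covered variable of value $1$.

\begin{lemma}\label{lem:acyclic}
Every pattern that occurs in the cyclic gadget is acyclic.
\end{lemma}
\begin{proof}
A cycle needs four variables, so $A$ would consist of two disjoint strings. The pairs $\{x_{i-1},x_i\}$ and $\{x_i,y_{i+1}\}$ expose $v_i$, which is then a sink. In the pair $\{y_i,y_{i+1}\}$, the variable $v_i$ is a source. These are all the disjoint pairs.
\end{proof}

\begin{lemma}\label{lem:match}
There are distributions $\calG_\yes$ and $\calG_\no$ on gadgets such that $\calG_\yes$ is supported on honest gadgets, $\calG_\no$ gives the cyclic gadget a constant probability $\kappa>0$, and every pattern occurs with the same probability under both.
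\end{lemma}
\begin{proof}
Call a pattern \emph{reduced} if it is acyclic and does not consist of a string and one of that string's variables. A reduced pattern $P$ is determined by its strings, its covered variables and its orientation. Let $\Gamma_P$ be the honest gadget with exactly these. Then $P$ occurs in $\Gamma_P$, and every other reduced pattern that occurs in $\Gamma_P$ has a smaller total number of strings and covered variables. So the occurrence matrix is unitriangular, and there are reals $c_P$ such that
$$\mathbf 1[Q\text{ occurs in the cyclic gadget}]=\sum_P c_P\,\mathbf 1[Q\text{ occurs in }\Gamma_P]$$
for every reduced $Q$. The identity extends to all patterns. Those with a cycle occur nowhere, by Lemma \ref{lem:acyclic}, and a string together with one of its variables occurs exactly when the string does.

Move the negative terms to the left side. Taking $Q$ empty shows that the two sides then have the same total coefficient. Normalizing, the left side gives $\calG_\no$ and the right side gives $\calG_\yes$.
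\end{proof}

\subsection{Hard blocks and their views}

A \emph{hard block} has $K$ \emph{groups} and $K$ \emph{decoy} variables of value $0$, in the order
$$\text{group }1,\ z_1,\ \text{group }2,\ z_2,\ \dots,\ \text{group }K,\ z_K.$$
Each group is an independent gadget on fresh variables, drawn from $\calG_\yes$ or $\calG_\no$ according to the case. For each $g\in[K]$ and $i\in\mathbb{Z}_3$, draw a \emph{decoy set} $D_{g,i}$ that contains each of $z_g,\dots,z_K$ independently with probability $1/2L$. In group $g$, enlarge the strings $x_i$ and $y_{i-1}$, if present, by $D_{g,i}$. Every string has weight $\eta$.

Say that a set $S$ is \emph{explained without $(g,i)$} if its decoys are covered by at most $L$ sets, each of which is a single decoy or a set $D_{g',i'}$ with $(g',i')\ne(g,i)$. To evaluate the function of the block on $S$, find the first group or decoy that $S$ meets. If it is a decoy, output $0$. If it is group $g$, output the value of a source of the orientation induced on the variables of $S$ in that group. (All sources have the same value. If there is none, output $0$.) For a cyclic gadget the orientation used here depends on $S$:
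\begin{equation}\label{eq:trigger}
v_i\to u_{i-1}\ \text{ if $S$ is explained without $(g,i)$},\qquad\quad u_{i-1}\to v_i\ \text{ otherwise.}
\end{equation}
If all gadgets are honest, the function is a monotone decision list.

An observation of a hard block \emph{overflows} if it has more than $L$ hits, or if three items of one group are hit. In that case its \emph{view} is the symbol $\bot$. Otherwise the view consists of
\begin{itemize}
\item the seen variables and their values;
\item the multiset of sampled strings;
\item a winner for each pair of seen variables of opposite values. Inside a group it is given by the pattern of the hit items, and otherwise by the order above.
\end{itemize}
The seen variables are numbered in a uniformly random order, and their roles are not shown. Thus only the isomorphism type of a view carries information. The orientation in a view is acyclic, so each nonempty set of seen variables has an \emph{apparent value}, the value of its sources. If all gadgets are honest, apparent and true values agree. For a view $V\ne\bot$, let $t(V)$ be the number of samples plus the number of seen variables outside the samples. It is at most the number of hits.

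\begin{lemma}\label{lem:views}
In both cases a hard block overflows with probability $O(K^{-2})$. The distributions of its view in the two cases are at total variation distance $O(K^{-2})$.
\end{lemma}
\begin{proof}
Given the gadgets, the number of hits is Poisson with mean at most $13K\eta=0.13$. It exceeds $L$ with probability at most $0.13^L\le K^{-2}$. Each item that is present is hit with probability $\theta=O(1/K)$, so three items of a given group are hit with probability $O(K^{-3})$.

Fix a pattern, and expand by inclusion--exclusion the probability that the hit items of a group form exactly this pattern. Terms that involve three or more items contribute $O(\theta^3)$. Every other term is a fixed multiple of a sum of occurrence probabilities of patterns; here we use that a single item covers no chord. By Lemma \ref{lem:match} these terms agree in the two cases. So the hit patterns of all $K$ groups can be coupled with failure probability $O(K^{-2})$. Given these patterns, the view is generated in the same way in both cases.
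\end{proof}

Let $\nu$ be the distribution of the view of a hard block in the $\no$ case. Define the \emph{danger} of a view $V\ne\bot$ by
$$\delta(V)=\max_S\ \Pr\big[\text{the true and apparent values of $S$ differ}\ \big|\ V\big],$$
where $S$ ranges over nonempty sets of seen variables. With $0^0=1$, put
$$\Delta=\sum_{V\ne\bot}\nu(V)\,\delta(V)\,t(V)^{t(V)}.$$

\begin{lemma}\label{lem:danger}
We have $\Delta=O(K^{-2}\log^4K)$.
\end{lemma}
\begin{proof}
Consider an observation that does not overflow. Call a decoy set \emph{used} if it belongs to a sampled string. Call group $g$ \emph{exposed} if it is cyclic and its hit items expose some $v_i$; this $i$ is unique. For such a group, let $g+d_g$ be the next group with a hit item, with $g+d_g=K+1$ if there is none. Let $H_g$ consist of $v_i$ and those decoys among $z_g,\dots,z_{g+d_g-1}$ that lie in $D_{g,i}$ and in no other used set.

The members of $H_g$ are interchangeable in the view. Each has value $0$ and lies in the copies of $x_i$ and in no other sample. Among the seen variables of value $1$, each loses to those in groups $1,\dots,g$ and beats the rest.

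Condition on the gadgets, the hits, the used decoy sets, and the numbering of the seen variables up to permutations within each $H_g$. This determines the view. It leaves $v_i$ uniformly distributed among the numbers assigned to $H_g$, and it leaves the unused decoy sets independent with their original distributions.

Fix a set $S$ of numbers. Its true and apparent values can differ only if, in some cyclic group $g$, a chord $\{v_i,u_{i-1}\}\subseteq S$ is oriented differently by \eqref{eq:pattern} and \eqref{eq:trigger}.

Suppose first that $x_i$ is not hit. No item contains both ends of the chord, so one hit item of the group contains $v_i$ and the other contains $u_{i-1}$. Neither is $y_{i-1}$, so $D_{g,i}$ is unused. The decoys of $S$ are covered by the used sets and the revealed decoys, which number at most $L$. So $S$ is explained without $(g,i)$, and the two orientations agree.

Suppose next that $x_i$ is hit, so that $g$ is exposed. A disagreement requires that $v_i\in S$ and that $S$ is explained without $(g,i)$. Put $\tau=10L^2$. If $|S\cap H_g|\le\tau$, then $v_i\in S$ with probability at most $\tau/|H_g|$. Otherwise $S$ contains at least $\tau$ decoys of $H_g$. Fix one of the at most $(4K+1)^L$ possible explanations. At least $\tau-L$ of these decoys are not among its single decoys, and its used sets contain none of them. Its unused sets cover each of them independently with probability at most $1/2$. So $S$ is explained with probability at most
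$$(4K+1)^L\,2^{-(\tau-L)}\le K^{-5}\le\tau/|H_g|.$$
Since this holds for every $S$, we obtain $\delta(V)\le\E\big[\sum_{g\text{ exposed}}\tau/|H_g|\ \big|\ V\big]$.

Now condition only on the gadgets and the hits. Each of the $d_g$ eligible decoys lies in $H_g$ independently with probability at least $1/4L$. The bound $\E[1/(1+\Bin(d,p))]\le1/(dp)$ gives $\E[1/|H_g|]\le4L/d_g$. If $h$ is the total number of hits, then
\begin{equation}\label{eq:Delta}
\Delta\le4L\tau\cdot\E\Big[h^h\sum_{g\text{ exposed}}\frac1{d_g}\Big].
\end{equation}
A Poisson variable $X$ of mean $\eta$ satisfies $\E[X\psi(X)]=\eta\,\E[\psi(X+1)]$ for every $\psi\ge0$. So, for any $j\le3$ specified items,
$$\E\big[h^h\cdot\mathbf 1[\text{all $j$ items are hit}]\big]\le\eta^j\,\E\big[(h+j)^{h+j}\big]=O(\eta^j).$$
The last step uses $s^s\le e^ss!$ and $0.13e<1$. For $g$ to be exposed with $d_g=d$, two items of group $g$ must be hit. Unless $d=K+1-g$, an item of group $g+d$ must be hit as well. The expectation in \eqref{eq:Delta} is therefore
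$$O\Big(\sum_{g=1}^K\sum_{d=1}^K\frac{\eta^3}{d}+\sum_{g=1}^K\frac{\eta^2}{K+1-g}\Big)=O\Big(\frac{\log K}{K^2}\Big).\qedhere$$
\end{proof}

\subsection{Filler blocks}

For a block given by a monotone decision list, we define the view in the same way, using the true winners and with no overflow.

\begin{lemma}\label{lem:filler}
Let $V\ne\bot$ be a view of a hard block and let $t=t(V)$. There is a block $F_V$, given by a monotone decision list, with $O(K)$ variables and total weight at most $1$, whose view is isomorphic to $V$ with probability at least $e^{-3}t^{-t}$.
\end{lemma}
\begin{proof}
If $t=0$, take the empty block. Otherwise list the variables of $V$ in an order consistent with its orientation. Give weight $a/t$ to each string that is sampled $a$ times in $V$. Replace each variable outside the samples by $T=\lceil1/(t\eta)\rceil$ consecutive copies. There are at most $7K+1/\eta+L$ variables.

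The view is $V$ if each string is sampled the right number of times and exactly one copy of each replaced variable is revealed. For a string this has probability $e^{-a/t}(a/t)^a/a!\ge e^{-a/t}t^{-a}$. For a replaced variable it has probability at least $T\eta e^{-T\eta}\ge e^{-1/t-\eta}/t$. The product is at least $e^{-1-L\eta}t^{-t}$.
\end{proof}

A \emph{filler block} is $F_V$, where $V$ is chosen with probability $\nu(V)\delta(V)t(V)^{t(V)}/\Delta$. (If $\Delta=0$, use the empty block.) Its distribution is the same in the $\yes$ and $\no$ cases. By Lemma \ref{lem:filler},
\begin{equation}\label{eq:filler}
\Delta\cdot\Pr[\text{a filler block has view }V]\ge e^{-3}\,\nu(V)\,\delta(V)\qquad\text{for all }V\ne\bot.
\end{equation}

\subsection{Putting it all together: proof of Theorem \ref{thm:lower}}\label{sec:finish}

Put $\eps_0=\kappa/1600$ and $\alpha=800\eps/\kappa\le1/2$. For a large constant $C_0$, let $K$ be the largest integer such that
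$$C_0KM\le n,\qquad\text{where}\quad M=\left\lfloor\frac{K^2}{\alpha\log^4K}\right\rfloor.$$
Since $\eps n$ is large, so is $K$. Below, $o(1)$ refers to $K\to\infty$. We have $KM=\Theta(n)$ and $K^3/\log^4K=\Theta(\eps n)$, so
$$M=\Omega\left(\frac{n^{2/3}}{\eps^{1/3}\log^{4/3}n}\right).$$
We show that $q\le c_0M$ queries do not suffice, for a small constant $c_0>0$.

An instance has $M$ independent blocks. Each is hard with probability $\alpha$ and a filler otherwise. The blocks have $n_0=O(KM)\le n/2$ variables in total. The other $n-n_0$ variables are \emph{junk}; as in \cite{GS09,CFP24}, they defeat queries with many unfamiliar coordinates. We set $f(S)=1$ if $S$ contains junk, and $f(\emptyset)=0$. Otherwise $f(S)$ is computed by the first block that $S$ meets, on the part of $S$ in that block. The empty string gets weight $M$, and $\calD$ is proportional to the weights. Finally, the variables are placed on $[n]$ by a uniformly random bijection.

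\begin{lemma}\label{lem:far}
In the $\yes$ case, $f$ is a monotone decision list. In the $\no$ case, with probability $1-o(1)$, $f$ is $\eps$-far from halfspaces with respect to $\calD$.
\end{lemma}
\begin{proof}
For the first claim, list the junk variables and then the blocks in order. In a cyclic group, the three enlarged strings $x_i$ have value $1$ and the three enlarged strings $y_i$ have value $0$. The two triples have the same sum as integer vectors, so every halfspace errs on one of the six strings. Since $\alpha M\to\infty$, with probability $1-o(1)$ there are at least $\alpha\kappa MK/4$ cyclic groups. The total weight is at most $2M$. So the distance is at least $\alpha\kappa K\eta/8=\eps$.
\end{proof}

\begin{lemma}\label{lem:simulate}
For every tester with $q\le c_0M$ queries, there is a randomized algorithm that receives the views of the $M$ blocks, makes at most $q$ queries on sets of seen variables, and in each case accepts with probability within $0.02$ of the tester's.
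\end{lemma}
\begin{proof}
An overflow has probability $O(\alpha M/K^2)=o(1)$, and we ignore it. We may assume that the tester draws $q$ samples first. Add $\mathrm{Poisson}(M)$ empty strings to the samples in the views. With probability $1-o(1)$ there are at least $q$ samples in total, and the first $q$ in a random order are independent draws from $\calD$. Assign uniformly random distinct coordinates to the variables in the samples.

We generate the rest of the bijection lazily. Reveal the junk variables in the same way as the others, and suppose for now that we know the number $J$ of revealed junk variables. Think of the variables as having independent exponential clocks, with a variable revealed when its clock is at most $\eta$. Whenever a new coordinate needs a variable, give it the next variable outside the samples in clock order. This produces a uniformly random bijection. The clock order begins with the revealed variables in uniformly random order, and we can generate this part from the views and $J$.

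If a query contains a coordinate already assigned to junk, answer $1$. Otherwise assign its new coordinates one at a time, and stop and answer $1$ if junk appears. If none appears, the query is a set of seen variables and we pass it on. Each query consumes at most one junk variable. So we never run out of revealed variables if $J\ge q$, which holds with probability $1-o(1)$.

It remains to remove the knowledge of $J$. Given the blocks and their observations, $J\sim\Bin(n-n_0,\theta)$. By Lemma \ref{lem:match}, applied to single variables, $\E n_0$ is the same in both cases. The algorithm uses an independent $J'\sim\Bin(n-\lfloor\E n_0\rfloor,\theta)$ instead. By unimodality, the distance between $\Bin(N,\theta)$ and $\Bin(N+1,\theta)$ is $\theta\max_j\Pr[\Bin(N,\theta)=j]=O(\sqrt{\theta/N})$. Since $n_0$ has variance $O(K^2M)$, using $J'$ changes the acceptance probability by
$$O\big(K\sqrt M\cdot\sqrt{\theta/n}\big)=O(C_0^{-1/2}).\qedhere$$
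\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take the algorithm of Lemma \ref{lem:simulate}. Modify it to answer each of its queries by itself, using the apparent value in the first block that the query meets. Let it reject if some view is $\bot$, which has probability $o(1)$. In the $\yes$ case all apparent answers are correct.

In the $\no$ case, condition on all the views and on the algorithm's coins. The queries of the modified algorithm are then fixed. Consider one of them, and let $V$ be the view of the first block that it meets. The apparent answer can be wrong only if that block is hard. The blocks are independent, so by Bayes' rule and \eqref{eq:filler} it is wrong with probability at most
$$\frac{\alpha\,\nu(V)\,\delta(V)}{\Pr[\text{the block has view }V]}\le\frac{e^3\alpha\Delta}{1-\alpha}=O\left(\frac{\alpha\log^4K}{K^2}\right)=O\left(\frac1M\right),$$
where we used Lemma \ref{lem:danger}. By a union bound over the $q$ queries, the modification changes the acceptance probability by $O(c_0)+o(1)$.

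The output of the modified algorithm depends only on the views and its coins. By Lemma \ref{lem:views}, the joint distributions of the views in the two cases are at distance $O(\alpha M/K^2)=o(1)$. So the tester's acceptance probabilities in the two cases differ by at most $0.04+O(c_0)+o(1)$. By Lemma \ref{lem:far}, they differ by at least $1/3-o(1)$ for a correct tester. This is a contradiction when $c_0$ is small enough.
\end{proof}

\end{document}
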